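\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\AF}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Almost strong approximation and central isogenies]{On almost strong approximation and central isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rapinchuk and Tralle on almost strong approximation in connected reductive groups over number fields, including the uniform bound for tractable sets of valuations. The argument handles all reductive groups at once. The quotient of the $S$-adelic group by any open subgroup containing the rational points is embedded in a group built from the kernel of a central isogeny, and that group is bounded by Poitou--Tate duality and Chebotarev's theorem. No reduction to tori is made, and neither the Brauer group nor abelianized cohomology is used.
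\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The purpose of this note is to give a short proof of the main theorem of A.S.~Rapinchuk and W.~Tralle \cite{RT} on almost strong approximation in reductive algebraic groups.

To fix the setting, let $G$ be a connected reductive group over a number field $K$, and let $S$ be a set of valuations of $K$ containing the archimedean ones. Write $\AF_{K,S}$ for the adele ring of $K$ with the components at $S$ deleted, and $\overline{G(K)}^{(S)}$ for the closure of $G(K)$ in $G(\AF_{K,S})$. Following \cite{RT}, we say that $G$ has {\it almost strong approximation} with respect to $S$ if this closure has finite index. For finite $S$ this can happen only when $G$ is semi-simple and simply connected \cite[\S 7.4]{PlRa}, but for infinite $S$ the picture is different. G.~Prasad and A.S.~Rapinchuk \cite[Theorem 5.3]{PrRa} showed that for a torus the quotient by the closure has finite exponent when $S$ almost contains a suitable generalized arithmetic progression. Finiteness of the index for reductive groups was proved in the first version of \cite{RT} for the sets defined below. It was extended to sets of positive density by Y.~Cao and Y.~Wang \cite{CW}, and the later version of \cite{RT} covers both cases.

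\begin{definition}
Given a finite Galois extension $L/K$ and a conjugacy class $\mc{C} \subset \Gal(L/K)$, the nonarchimedean valuations of $K$ that are unramified in $L$ and have Frobenius class $\mc{C}$ form the {\it generalized arithmetic progression} $\mc{P}(L/K,\mc{C})$. A set of valuations is called {\it tractable} if it contains all archimedean valuations and, apart from a subset $\mc{P}_0$ of Dirichlet density zero, some such progression.
\end{definition}

Let $T$ be the maximal central torus of $G$, and let $H = [G,G]$. Denote by $P$ the minimal splitting field of $T$, and by $M$ the smallest Galois extension of $K$ over which $H$ is an inner form of a split group. Put $E = PM$, and let $\ell$ be the absolute rank of $G$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{RT}}]\label{T:Main}
Let $S \subset V^K$ contain $V^K_\infty$, and assume that one of the following holds:

{\rm (a)} $\mathfrak{d}_K(S \cap \Spl(E/K)) > 0$;

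{\rm (b)} $S \supset \mc{P}(L/K,\mc{C}) \setminus \mc{P}_0$, where $\mathfrak{d}_K(\mc{P}_0) = 0$ and some $\sigma \in \mc{C}$ is trivial on $E \cap L$.

\noindent Then $\overline{G(K)}^{(S)}$ is a normal subgroup of $G(\AF_{K,S})$, and the quotient is finite and abelian. In case {\rm (b)} the order of the quotient divides
$$
C(\ell,n) := n^{\ell} \cdot \gamma^{\ell(\gamma-1)}, \quad \text{where} \ \ n = [L:K] \ \ \text{and} \ \ \gamma = \vert \mathrm{GL}_\ell(\ZZ/3\ZZ) \vert.
$$
\end{thm}

The constant $C(\ell,n,r)$ of \cite{RT} also involves the number $r$ of real valuations of $K$, and is a multiple of $C(\ell,n)$. Our concern, however, is the proof.

Two proofs are available. The one in \cite{RT} passes through four classes of groups. Quasi-split tori are handled by class field theory, and general tori by a resolution and the Nakayama--Tate theorem (see also \cite[\S 4]{R}). Groups with simply connected $H$ are then compared with the torus $G/H$. Finally, an arbitrary $G$ is covered by such a group, constructed from the quasi-split inner form of $H$. The proof in \cite{CW} starts from C.~Demarche's description \cite{Dem} of the defect of strong approximation in terms of the Brauer group, which in turn rests on abelianized cohomology and duality for complexes of tori.

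We work with $G$ directly. If $\rho \colon \wt{H} \to H$ is the simply connected cover, then for each $m \geq 1$ there is a central isogeny
$$
\pi_m \colon T \times \wt{H} \longrightarrow G, \qquad (t,h) \mapsto t^m \rho(h).
$$
The quotient of $G(\AF_{K,S})$ by an open subgroup containing $G(K)$ is controlled by the cohomology of $\ker \pi_m$ for a suitable $m$. The kernels grow with $m$, but their character groups are all generated by $\ell$ elements and split by $E$, so one estimate serves for all $m$. The obstruction in $H^1(K,T)$ never has to be computed, because it is killed by the passage from $\pi_{m[E:K]}$ to $\pi_m$. Poitou--Tate duality for finite modules, itself a classical consequence of class field theory, takes the place of the Existence Theorem and the Nakayama--Tate theorem. Every other arithmetic input is also used in \cite{RT}.

Several of the ingredients have a history. Combining a central isogeny with the Hasse principle and duality for its kernel is the method of Kneser and Sansuc for weak approximation (see \cite{San} and \cite[\S 7.3]{PlRa}). Replacing a torus by its torsion subgroups is a standard device in duality theory (see \cite{HS}). The isogeny $\pi_1$, groups of classes that are locally trivial on $S$, and maximal abelian extensions split over $S$ all occur in \cite{CW}; for the control of such classes by density see also \cite[Ch.~IX, \S 1]{NSW} and \cite{Iv}. Lemma~\ref{L:Omega} isolates the Chebotarev arguments of \cite[Propositions 3.1 and 3.2]{RT}, and our crude bounds for $[E:K]$ and for the cohomology of $\Gal(E/K)$ are obtained as in \cite[\S 4]{RT}. No result of \cite{RT}, \cite{CW} or \cite{Dem} is assumed.

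The note is organized as follows. The estimate for finite Galois modules is established in \S\ref{S:Finite}, and Theorem~\ref{T:Main} is deduced from it in \S\ref{S:Proof}. In \S\ref{S:FF}, which is not needed for Theorem~\ref{T:Main}, we carry the argument over to global function fields.

\vskip3pt

\textbf{Notations and conventions.} The set of all valuations of $K$ is $V^K = V^K_\infty \cup V^K_f$, where $V^K_\infty$ consists of the archimedean ones. Dirichlet density is denoted $\mathfrak{d}_K$, and $\Spl(R/K)$ is the set of $v \in V^K_f$ that split completely in $R$. Chebotarev's theorem is used in the form $\mathfrak{d}_K(\mc{P}(L/K,\mc{C})) = \vert \mc{C} \vert/[L:K]$. All extensions of $K$ lie in a fixed separable closure $\bar{K}$. We write $X(F)$ for the Galois module of characters of $F$, and $\xi_v$ for the restriction of a cohomology class $\xi$ to $K_v$.

\section{An estimate for finite Galois modules}\label{S:Finite}

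Put $e = [E:K]$ and $S_0 = S \cap \Spl(E/K)$. Let $\Omega$ be the largest Galois extension of $K$ in which every $v \in S_0$ splits completely. Thus $\Omega \supset E$, and $\Gal(\bar{K}/\Omega)$ is the closed subgroup generated by all decomposition groups over $S_0$. The density hypotheses enter through the following lemma, and otherwise only to ensure that $S$ is infinite.

\begin{lemma}\label{L:Omega}
Under either hypothesis of Theorem~\ref{T:Main}, the degree $s := [\Omega:E]$ is finite. In case {\rm (b)} it divides $n$.
\end{lemma}

\begin{proof}
Let $R \subset \Omega$ be a finite Galois extension of $K$, so that $S_0 \subset \Spl(R/K)$.

In case (a), Chebotarev's theorem gives $[R:K] \leq \mathfrak{d}_K(S_0)^{-1}$. Hence $\Omega/K$ is finite.

In case (b), there is $\tau \in \Gal(EL/E)$ with $\tau \vert L = \sigma$. Any extension $\tilde{\tau}$ of $\tau$ to $REL$ is a Frobenius automorphism at some unramified $v \notin \mc{P}_0$. This $v$ lies in $\mc{P}(L/K,\mc{C})$ and splits completely in $E$, so $v \in S_0$ and $\tilde{\tau}$ is trivial on $R$. The extensions $\tilde{\tau}$ form a coset of $\Gal(REL/EL)$, so this group is trivial on $R$ too. Therefore $\Omega \subset EL$, and $s$ divides $[EL:E]$, which divides $n$.
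\end{proof}

For a finite commutative $K$-group $F$, let $\mc{H}(F)$ be the restricted product of the finite discrete groups $H^1(K_v,F)$, $v \in V^K$, with respect to their unramified subgroups. We use Poitou--Tate duality in the following form (see \cite[Ch.~I, Corollary 2.3 and Theorem 4.10]{Milne} or \cite[(7.2.6) and (8.6.10)]{NSW}).

\vskip2mm

\noindent (PT) {\it Let $D = X(F)$. For $v \in V^K_f$, the local pairing $\langle \ , \ \rangle_v \colon H^1(K_v,F) \times H^1(K_v,D) \to \QQ/\ZZ$ is perfect. Every continuous character of $\mc{H}(F)$ that vanishes on the image of $H^1(K,F)$ has the form $x \mapsto \sum_{v \in V^K} \langle x_v, c_v \rangle_v$ for some $c \in H^1(K,D)$.}

\begin{prop}\label{P:Finite}
Suppose that $D = X(F)$ is generated by $\ell$ elements as an abelian group, and that $\Gal(\bar{K}/E)$ acts on it trivially. Let $W \subset \mc{H}(F)$ be an open subgroup that contains the image of $H^1(K,F)$ and the factors $H^1(K_v,F)$ for all $v \in S_0$. Then $[\mc{H}(F):W]$ is finite and divides $s^{\ell} e^{\ell(e-1)}$.
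\end{prop}

\begin{proof}
By (PT), every character of the discrete torsion group $\mc{H}(F)/W$ comes from an element of
$$
B := \{ c \in H^1(K,D) \, \vert \, c_v = 0 \ \text{for all} \ v \in S_0 \}.
$$
So the dual of $\mc{H}(F)/W$ is a subquotient of $B$, and it suffices to show that $\vert B \vert$ divides $s^{\ell} e^{\ell(e-1)}$.

The restriction of $c \in B$ to $\Gal(\bar{K}/E)$ is a continuous homomorphism to $D$. It vanishes on all decomposition groups over $S_0$, hence factors through $\Gal(\Omega/E)$. By inflation--restriction, $\vert B \vert$ therefore divides
$$
\vert \Hom(\Gal(\Omega/E), D) \vert \cdot \vert H^1(\Gal(E/K), D) \vert.
$$
The first factor divides $s^{\ell}$, since $D$ embeds in $(\QQ/\ZZ)^{\ell}$. The group in the second factor is killed by $e$. It is also a subquotient of $D^{e-1}$, since a cocycle vanishes at the identity, so it is generated by $\ell(e-1)$ elements. Its order thus divides $e^{\ell(e-1)}$.
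\end{proof}

\section{The proof of Theorem \ref{T:Main}}\label{S:Proof}

From now on we write $\AF$ for $\AF_{K,S}$ and $\overline{G(K)}$ for $\overline{G(K)}^{(S)}$, and we view each $G(K_v)$, $v \notin S$, as a subgroup of $G(\AF)$.

\subsection{The isogenies $\pi_m$.}\label{SS:Isog}
Put $\wt{G} = T \times \wt{H}$ and $F_m = \ker \pi_m$. Since $F_m$ is central, for every field $R \supset K$ there is an exact sequence
\begin{equation}\label{E:Seq}
\wt{G}(R) \stackrel{\pi_m}{\longrightarrow} G(R) \stackrel{\delta_m}{\longrightarrow} H^1(R,F_m) \longrightarrow H^1(R,T) \times H^1(R,\wt{H}),
\end{equation}
in which $\delta_m$ is a group homomorphism. We need three classical facts.

\vskip2mm

\noindent (SA) {\it Strong approximation: as $S$ is infinite, $\wt{H}(K)$ is dense in $\wt{H}(\AF)$} \cite[Theorems 6.7 and 7.12]{PlRa}.

\vskip1mm

\noindent (HP) {\it The Hasse principle: a class in $H^1(K,\wt{H})$ that is trivial at all $v \in V^K_\infty$ is trivial} \cite[Theorem 6.6]{PlRa}.

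\vskip1mm

\noindent (L) {\it For fixed $m$ and almost all $v$, the group $\delta_m(G(\mc{O}_v))$ is the unramified subgroup of $H^1(K_v,F_m)$.} This is a consequence of Lang's theorem \cite[Proposition 6.4]{PlRa}.

\vskip2mm

Let $\Lambda \simeq \ZZ^{\ell}$ be the direct sum of $X(T)$ and the weight lattice of $H$, where the Galois group acts on the latter through its action on the Dynkin diagram. The action on the diagram is trivial over a given field exactly when $H$ is an inner form of a split group over that field \cite[\S 2.3]{Tits}. So the kernel of the action on $\Lambda$ is $\Gal(\bar{K}/E)$. This has two consequences.

First, the character group of the center $Z(\wt{H})$ is the weight lattice modulo the root lattice, and $F_m \subset T \times Z(\wt{H})$. Hence $X(F_m)$ is a quotient of the Galois module $\Lambda$, and {\it Proposition~\ref{P:Finite} applies to every $F_m$}.

Second, $\Gal(E/K)$ embeds in $\mathrm{GL}_\ell(\ZZ)$. By Minkowski's lemma, reduction modulo $3$ is injective on finite subgroups of $\mathrm{GL}_\ell(\ZZ)$, so {\it $e$ divides $\gamma$}.

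\subsection{Normality.}\label{SS:Norm}
The commutator map $\wt{G} \times \wt{G} \to \wt{H}$ is invariant under translation by $F_1 \times F_1$. It therefore descends to a $K$-morphism $\kappa \colon G \times G \to \wt{H}$ with $\rho(\kappa(x,y)) = [x,y]$. Together with (SA), this gives
\begin{equation}\label{E:Comm}
[G(\AF), G(\AF)] \subset \rho(\wt{H}(\AF)) \subset \overline{G(K)}.
\end{equation}
Thus $\overline{G(K)}$ is normal in $G(\AF)$, with abelian quotient.

\subsection{Open subgroups containing $G(K)$.}

\begin{prop}\label{P:Open}
If $N \subset G(\AF)$ is an open subgroup containing $G(K)$, then $[G(\AF):N]$ is finite and divides $s^{\ell} e^{\ell(e-1)}$.
\end{prop}

\begin{proof}
{\it Step 1: choice of the isogeny.} Consider the norm map $\nu \colon T(\AF \otimes_K E) \to T(\AF)$. Since $T$ splits over $E$, its source is a power of the group of ideles of $E$ outside $S$. The subgroup $\nu^{-1}(N)$ is open and contains $T(E)$, so it has finite index $b$, by the compactness of the norm one idele class group of $E$. Put $a = be$. Then $t^a = \nu(t^b) \in N$ for all $t \in T(\AF)$. As $N$ is closed, it also contains $\rho(\wt{H}(\AF))$ by (\ref{E:Comm}). Hence
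\begin{equation}\label{E:InN}
\pi_a(\wt{G}(K_v)) \subset N \quad \text{for all} \ v \notin S.
\end{equation}
We work with the isogeny $\pi_{ae}$, and put $F = F_{ae}$. By (L), there is a homomorphism $\delta \colon G(\AF) \to \mc{H}(F)$ such that $\delta(g)_v = \delta_{ae}(g_v)$ for $v \notin S$ and $\delta(g)_v = 0$ for $v \in S$.

\vskip1mm

{\it Step 2: the subgroup $W$.} Let $W$ consist of those $x \in \mc{H}(F)$ for which there exist $\xi \in H^1(K,F)$ and $u \in N$ with
$$
x_v = \xi_v + \delta_{ae}(u_v) \ \ \text{for} \ v \notin S, \qquad x_v = \xi_v \ \ \text{for} \ v \in V^K_\infty.
$$
No condition is imposed at the nonarchimedean $v \in S$. So $W$ is a subgroup containing the image of $H^1(K,F)$ and the factors $H^1(K_v,F)$ for $v \in S_0$.

Choose a finite set $\Sigma \subset V^K \setminus S$ such that $N \supset \prod_{v \notin S \cup \Sigma} G(\mc{O}_v)$ and (L) holds for $m = ae$ outside $S \cup \Sigma$. Then $W$ contains every $x$ that vanishes on $\Sigma \cup V^K_\infty$ and is unramified outside $S \cup \Sigma$, so $W$ is open. By Proposition~\ref{P:Finite}, the index of $\delta^{-1}(W)$ in $G(\AF)$ divides $s^{\ell} e^{\ell(e-1)}$. Clearly $N \subset \delta^{-1}(W)$, and it remains to prove the opposite inclusion.

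\vskip1mm

{\it Step 3: $\delta^{-1}(W) \subset N$.} Let $\delta(g) \in W$. After multiplying $g$ by an element of $N$, we may assume that there is $\xi \in H^1(K,F)$ with
$$
\xi_v = \delta_{ae}(g_v) \ \ \text{for} \ v \notin S, \qquad \xi_v = 0 \ \ \text{for} \ v \in V^K_\infty.
$$
Let $(\xi_T,\xi_H)$ be the image of $\xi$ in $H^1(K,T) \times H^1(K,\wt{H})$. The class $\xi_H$ is trivial by (HP). Also $e\xi_T = 0$, by restriction--corestriction, because $H^1(E,T) = 0$ by Hilbert's Theorem 90.

The endomorphism $\varphi(t,h) = (t^e,h)$ of $\wt{G}$ satisfies $\pi_{ae} = \pi_a \circ \varphi$. It therefore maps $F$ to $F_a$, and $\varphi_* \circ \delta_{ae} = \delta_a$. The image of $\varphi_*\xi \in H^1(K,F_a)$ in $H^1(K,T) \times H^1(K,\wt{H})$ is $(e\xi_T,\xi_H)$, which is trivial. By (\ref{E:Seq}), $\varphi_*\xi = \delta_a(g_0)$ for some $g_0 \in G(K)$. For every $v \notin S$ we now have
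$$
\delta_a(g_v) = \varphi_* \xi_v = \delta_a(g_0) \quad \text{in} \ H^1(K_v,F_a),
$$
so $g_0^{-1} g_v \in \pi_a(\wt{G}(K_v)) \subset N$ by (\ref{E:Seq}) and (\ref{E:InN}). An adele is the limit of the finite products of its components, and $N$ is closed. Hence $g_0^{-1}g \in N$, and so $g \in N$.
\end{proof}

\subsection{Conclusion of the argument.}
The open subgroups of $G(\AF)$ containing $G(K)$ are closed under finite intersections, and their indices are bounded by Proposition~\ref{P:Open}. So there is a smallest one. Since $S \supset V^K_\infty$, the open subgroups $U \subset G(\AF)$ form a basis of neighborhoods of the identity, and hence $\overline{G(K)} = \bigcap_U \overline{G(K)}\,U$. Each $\overline{G(K)}\,U$ is an open subgroup by \S\ref{SS:Norm}. Therefore the smallest open subgroup containing $G(K)$ is $\overline{G(K)}$ itself, and
\begin{equation}\label{E:Bound}
[G(\AF) : \overline{G(K)}] \ \ \text{divides} \ \ s^{\ell} e^{\ell(e-1)}.
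\end{equation}
In case (b) we have $s \mid n$ by Lemma~\ref{L:Omega} and $e \mid \gamma$ by \S\ref{SS:Isog}, so the index divides $C(\ell,n)$. This proves Theorem~\ref{T:Main}. \hfill $\Box$

\begin{remark}
1. In case (a), the proof of Lemma~\ref{L:Omega} gives $se \leq \mathfrak{d}_K(S_0)^{-1}$, and it works equally well with upper Dirichlet density. So (\ref{E:Bound}) bounds the index in terms of $\ell$ and the upper density of $S_0$ alone. For tori this is \cite[Theorem 4.1]{R}.

2. If $E = K$, then in case (b) the index divides $n^{\ell}$, and this cannot be improved. Take $G = \mathbb{G}_m^{\ell}$ and $S = V^K_\infty \cup \Spl(L/K)$, where $L/K$ is abelian of degree $n$ and split at the archimedean valuations. The Artin map then gives a surjection $G(\AF)/\overline{G(K)} \to \Gal(L/K)^{\ell}$.
\end{remark}

\section{The function field case}\label{S:FF}

For tori, the result of \cite{RT} is proved over all global fields \cite[Theorem 2.6]{RT}. The argument above recovers this case as well.

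\begin{thm}
Theorem~\ref{T:Main} remains true when $K$ is a global function field (so that $V^K_\infty = \varnothing$).
\end{thm}

\begin{proof}
The kernels $F_m$ are now finite group schemes of multiplicative type, and we use flat cohomology. Each $H^1(K_v,F)$ carries its natural locally compact topology \cite{Ces2}, and ``unramified subgroup'' means $H^1(\mc{O}_v,F)$, which is defined for almost all $v$.

With these conventions (PT) holds by \cite[Ch.~III, \S\S 6--7]{Milne} and \cite[\S 1.2]{Ces1}. The Cartier dual $D = X(F)$ is still \'etale, so \S\ref{S:Finite} is unchanged. The statement (SA) is due to Margulis \cite{Mar} and Prasad \cite{Pr}, and (HP) is replaced by Harder's theorem that $H^1(K,\wt{H})$ is trivial \cite{Har}. For (L), note that for almost all $v$ the map $\pi_m$ extends to a central isogeny of reductive $\mc{O}_v$-group schemes, and $H^1(\mc{O}_v,\wt{G})$ is trivial by Lang's theorem and Hensel's lemma.

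The only step that needs a different argument is the openness of $W$, since $H^1(K_v,F)$ need not be discrete. For $v \in \Sigma$ put $N_v = N \cap G(K_v)$. As $\wt{G}$ is smooth, the map $\delta_{ae} \colon G(K_v) \to H^1(K_v,F)$ is open \cite[Proposition 4.3(b)]{Ces2}. The group $W$ contains every $x$ that is unramified outside $S \cup \Sigma$ and satisfies $x_v \in \delta_{ae}(N_v)$ for $v \in \Sigma$, so it is open. The rest of \S\ref{S:Proof} applies as written.
\end{proof}

\end{document}
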